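\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ham}{\mathrm{Ham}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\area}{\mathrm{area}}

\begin{document}

\title{Short proofs of continuity for quasi-morphisms\\ of symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entov, Polterovich and Py showed that the $C^0$-closure of the identity component of the symplectomorphism group of a ball, or of a compact oriented surface other than the sphere, carries infinitely many independent continuous homogeneous quasi-morphisms. We give a short proof. In positive genus it uses neither fragmentation nor local contractibility: continuity comes from the fact that a free group has trivial center. We also give a short proof of their continuity criterion on surfaces and of the $C^0$-fragmentation theorem behind it.
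\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Quasi-morphisms and symplectic homeomorphisms}

Let $(\Sigma,\omega)$ be a compact connected symplectic manifold, with or without boundary. The endpoints of symplectic isotopies compactly supported in the interior of $\Sigma$ form a group $\cD(\Sigma)$. Its $C^0$-closure among homeomorphisms supported in the interior is denoted by $\cH(\Sigma)$. We fix a Riemannian distance $d$ and put $\|f\|=\max_x d(x,f(x))$. For $U\subset\Sigma$, the group $\ham(U)$ consists of the time-one maps of Hamiltonians compactly supported in the interior of $U$.

A real function $\mu$ on a group is a \emph{quasi-morphism} if its defect
$$C(\mu)=\sup_{f,g}|\mu(fg)-\mu(f)-\mu(g)|$$
is finite. It is \emph{homogeneous} if $\mu(f^k)=k\mu(f)$ for all $k\in\Z$. Homogeneous quasi-morphisms are constant on conjugacy classes and additive on commuting elements. Any quasi-morphism $\mu$ lies within $C(\mu)$ of the homogeneous one $\bar\mu(f)=\lim\mu(f^k)/k$.

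Our aim is to simplify the proofs of the main results of Entov, Polterovich and Py \cite{EPP}. The first two are as follows.

\begin{theorem}\label{t-ball}
For the standard ball $\D^{2n}$, $n\ge1$, the $C^0$-continuous homogeneous quasi-morphisms on $\cH(\D^{2n})$ form an infinite-dimensional space.
\end{theorem}

\begin{theorem}\label{t-surf}
The same holds for $\cH(\Sigma)$, where $\Sigma$ is any compact connected surface with an area form, except the sphere. The boundary may be non-empty.
\end{theorem}

They are proved in Sections~\ref{s-ball} and~\ref{s-surf}. The only deep result that we use is the existence of a Calabi quasi-morphism for $\C P^n$ \cite{EP}, on which \cite{EPP} also relies. It is not needed in positive genus.

\subsection{Testing for continuity}

The following observation combines a result of Shtern \cite{Sh} with the extension principle of \cite{EPP}.

\begin{proposition}\label{p-ext}
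Let $\Gamma$ be a dense subgroup of a topological group $\Lambda$. A homogeneous quasi-morphism $\mu$ on $\Gamma$ which is bounded near the identity is the restriction of a continuous homogeneous quasi-morphism on $\Lambda$.
\end{proposition}

\begin{proof}
Let $|\mu|\le K$ on $\mathcal U\cap\Gamma$, where $\mathcal U$ is a neighborhood of the identity in $\Lambda$. For each $p\geq 1$, every $g\in\Lambda$ has a neighborhood $\mathcal V$ such that $h^{-p}k^p\in\mathcal U$ for all $h,k\in\mathcal V$. If moreover $h,k\in\Gamma$, then $|\mu(h)-\mu(k)|\le(K+C(\mu))/p$. So the oscillation of $\mu$ at each point of $\Lambda$ is zero, and $\mu$ extends continuously. The defect bound and homogeneity pass to the limit.
\end{proof}

For Theorems~\ref{t-ball} and~\ref{t-surf} it therefore suffices to find infinitely many independent homogeneous quasi-morphisms on $\cD(\Sigma)$, each bounded on a $C^0$-neighborhood of the identity.

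The third main result of \cite{EPP} describes all continuous quasi-morphisms in dimension two.

\begin{theorem}\label{t-crit}
Let $\Sigma$ be a compact connected surface with an area form. A homogeneous quasi-morphism on $\ham(\Sigma)$ is $C^0$-continuous exactly when, for some $\lambda>0$, it vanishes on $\ham(D)$ for all smoothly embedded closed discs $D$ of area below $\lambda$.
\end{theorem}

The proof occupies Sections~\ref{s-crit} and~\ref{s-frag}. These two sections are not used for Theorems~\ref{t-ball} and~\ref{t-surf}.

\subsection{Relation to earlier proofs}

\emph{Positive genus.} Our quasi-morphisms are those of Gambaudo--Ghys \cite{GG} and Polterovich \cite{Po}. The delicate point is their continuity on the torus. In \cite{EPP} it is derived from Theorem~\ref{t-crit} and a formula of Py \cite{Py}. The closest later work is by Brandenbursky, K\k{e}dra, Marcinkowski and Shelukhin \cite{BKMS}, who treat any number of strands on closed surfaces. They bound the braids traced by a $C^0$-small isotopy, which they obtain from the local contractibility of the homeomorphism group.

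We show that no small isotopy is needed. Triviality of the center is the usual reason why the braids do not depend on the isotopy. We apply it to a straight-line homotopy, which need not come from an isotopy at all. Linear independence is then checked directly on words in two crossing shears, a known kind of test map (cf.\ \cite{BKS}).

\emph{The ball.} Rescaling a quasi-morphism from $\C P^n$, and exploiting permutations of the coordinates, are ideas of Biran, Entov and Polterovich \cite{BEP}. The dilation argument in Step~3 of Section~\ref{s-ball} is that of \cite{EPP}. Our saving here is modest: we do without the formula of \cite{BEP} for toric Hamiltonians and without Hofer continuity.

\emph{The criterion.} The proof in \cite{EPP} is an induction over handles in which every fragment must stay $C^0$-small. It rests on an extension lemma proved by adjusting an area form along a fine grid, on Khanevsky's appendix about curves, and on Le Roux's theorem for the disc. Seyfaddini \cite{Sey} and Serraille \cite{Ser} refine this scheme to obtain quantitative bounds.

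We instead cut along all arcs at once, with no control on the fragments, as Le Roux \cite{LR} did for the disc. Control is then needed only once, to puncture a closed surface. There a single explicit primitive in Moser's method replaces the grid. Stopping an arc at its first intersection with a curve, as we do in Section~\ref{ss-ext}, is a device that also appears in Khanevsky's appendix.

\section{The case of the ball}\label{s-ball}

Let $B(r)\subset\C^n$ be the open ball of radius $r$, with coordinates $w_j=p_j+iq_j$, so that $\cD(\D^{2n})=\ham(B(1))$. The map $w\mapsto[\sqrt{1-|w|^2}:w]$ identifies $B(1)$ symplectically with $\{z_0\ne0\}\subset\C P^n$, for a suitably scaled Fubini--Study form. The Calabi homomorphism on $\ham(B(1))$ sends the time-one map of $F$ to $\Cal=\int_0^1\!\int F_t\,\omega^n\,dt$.

Call an open set $U\subset B(1)$ \emph{displaceable} if $h(U)\cap\overline U=\emptyset$ for some $h\in\ham(\C P^n)$. Entov and Polterovich \cite{EP} proved the following.

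\begin{quote}\it
There is a homogeneous quasi-morphism $\mu$ on $\ham(\C P^n)$ which equals $\Cal$ on $\ham(U)$ for every displaceable $U\subset B(1)$.
\end{quote}

Put $\nu=\mu-\Cal$ on $\ham(B(1))$. It vanishes on $\ham(U)$ for displaceable $U$.

\medskip\noindent{\bf Step 1: $\nu$ is not zero.}
Take a smooth $\rho\ge0$ on $[0,1]$ which vanishes near $0$ and is positive on $[\frac1{n+1},1]$. On $\C P^n$ define
$$F_j=\frac{\rho(|z_j|^2/|z|^2)}{\sum_{i=0}^n\rho(|z_i|^2/|z|^2)},\qquad j=0,\dots,n.$$
These functions Poisson commute and add up to $1$. They are interchanged by permutations of the coordinates, which are Hamiltonian. Hence their time-one maps $\phi_j$ commute, are conjugate, and have product the identity. This forces $\mu(\phi_0)=0$. But $F_0$ is compactly supported in $B(1)$ and has positive integral, so $\nu(\phi_0)\ne0$.

\medskip\noindent{\bf Step 2: linear independence.}
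Let $r_0$ be the supremum of the radii $r$ for which $\nu$ vanishes on $\ham(B(r))$. Small balls are displaceable, so $r_0>0$. Step~1 gives $r_0<1$. Write $R_s(w)=sw$, and for $0<s<1$ set
$$\nu_s(f)=\nu(R_sfR_s^{-1}),\qquad f\in\ham(B(1)).$$
Then $\nu_s$ vanishes on $\ham(B(r))$ if and only if $r\le r_0/s$. Consequently:
\begin{equation}\label{e-indep}
\text{for $r\in(r_0,1]$, the $\nu_s$ with $r_0/r<s<1$ are independent on $\ham(B(r))$.}
\end{equation}
Indeed, among finitely many of them, the one with the largest $s$ is non-zero on a ball on which all the others vanish.

\medskip\noindent{\bf Step 3: boundedness.}
Fix $s<1$ and put $\epsilon=(1-s)/5$. We claim that $|\nu(f)|\le C(\nu)$ whenever $f\in\ham(B(s))$ and $\|f\|<\epsilon$.

The slab $W=B(s)\cap\{|q_n|<\epsilon\}$ is displaced by a translation through $3\epsilon$, cut off inside $B(1)$. Consider the Hamiltonian path $f_t=R_tfR_t^{-1}$, $t\in[\epsilon,1]$. It starts at $f_\epsilon\in\ham(W)$, ends at $f$, and satisfies $\|f_t\|\le\|f\|$. Multiply its Hamiltonian by a function of $q_n$ which is supported in $(-\epsilon,\epsilon)$ and equals $1$ near $[-\|f\|,\|f\|]$. The new Hamiltonian generates a path $g_t\in\ham(W)$ with $g_\epsilon=f_\epsilon$, which agrees with $f_t$ near the hyperplane $\{q_n=0\}$.

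Thus $g_t^{-1}f_t$ splits into two commuting isotopies, compactly supported in the half-balls $B(s)\cap\{\pm q_n>0\}$. Both are Hamiltonian, since $H^1_c$ of a half-ball is zero. Both supports have neighborhoods displaced by $w_n\mapsto-w_n$. So $\nu(g_1)=\nu(g_1^{-1}f)=0$, and the claim follows.

Each $\nu_s$ is therefore bounded near the identity. With \eqref{e-indep} and Proposition~\ref{p-ext}, this proves Theorem~\ref{t-ball}.\qed

\section{Proof of the continuity criterion}\label{s-crit}

An \emph{open disc} will mean an open subset of the interior of $\Sigma$ diffeomorphic to $\R^2$. The following statement is proved in Section~\ref{s-frag}. It contains the fragmentation theorem of \cite{EPP}.

\begin{theorem}\label{t-frag}
Let $\Sigma$ be a compact connected surface with an area form, and let $\lambda>0$. There are finite families $\mathcal F_0,\mathcal F_1,\mathcal F_2$, each consisting of pairwise disjoint open discs of area below $\lambda$, with the following property. Every sufficiently $C^0$-small $f\in\ham(\Sigma)$ can be written as $f=g_0g_1g_2$ with $g_i\in\prod_{U\in\mathcal F_i}\ham(U)$.
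\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-crit}]
Suppose that $\mu$ vanishes on $\ham(D)$ for closed discs of area below $\lambda$. A compact subset of an open disc lies in the interior of a closed disc contained in it. So each $g_i$ in Theorem~\ref{t-frag} is a product of commuting elements on which $\mu$ vanishes. Hence $|\mu(f)|\le2C(\mu)$ near the identity, and Proposition~\ref{p-ext} with $\Gamma=\Lambda$ gives continuity.

The converse is the elementary half, and we argue as in \cite{EPP}. A continuous $\mu$ is bounded on $\ham(D_0)$ for a disc $D_0$ of small diameter. By homogeneity it vanishes there. It is classical that any closed disc of smaller area in the interior of $\Sigma$ can be moved into $D_0$ by a Hamiltonian diffeomorphism (cf.\ \cite[Proposition~A.1]{AS}). Conjugation invariance finishes the proof.
\end{proof}

\section{Continuous quasi-morphisms on surfaces}\label{s-surf}

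We now prove Theorem~\ref{t-surf}. By Moser's theorem \cite{Mo,Ba}, any two area forms on $\Sigma$ are diffeomorphic up to a constant factor. We may therefore choose $\omega$ as we like.

\subsection{Genus zero}

Fix $r\in(r_0,1)$, with $r_0$ as in Section~\ref{s-ball} for $n=1$. Since $\Sigma$ is not the sphere, we can realize it as $\D^2$ with some holes lying outside $\overline{B(r)}$. Then $\ham(B(r))\subset\cD(\Sigma)\subset\cD(\D^2)$. The restrictions of the $\nu_s$ to $\cD(\Sigma)$ are bounded near the identity. By \eqref{e-indep}, infinitely many of them are independent.

\subsection{Positive genus: the construction}

Let $\T=\R^2/\Z^2$, and let $|x|$ be the distance from $x\in\T$ to $0$. Put
$$Y=\T\setminus\{0\},\qquad P=\{x\in\T:|x|\ge1/8\}.$$
The group $\pi_1(Y,(\frac12,\frac12))$ is free on the horizontal loop $a$ and the vertical loop $b$. Join the base point to each point of $Y$ by the straight segment in $[0,1)^2$. Every path $c$ in $Y$ then has a class $[c]\in\langle a,b\rangle$, which is multiplicative under concatenation. Straight segments of length at most $1$ cross the sides of the square boundedly often, so they give only finitely many classes.

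We define a connected space $X$, on which $\cD(\Sigma)$ acts preserving a probability measure, and a continuous map $\delta:X\to Y$.
\begin{itemize}
\item If $\Sigma=\T$, use the standard area form. Let $X$ be the space of pairs $(x,y)$ of distinct points, with the product measure, and let $\delta(x,y)=x-y$.
\item Otherwise, embed the one-holed torus $P$ in the interior of $\Sigma$, and choose $\omega$ to be standard on $P$. Let $X=\Sigma$, with normalized area, and let $\delta$ be a retraction onto $P$. Such a retraction exists. If $\partial\Sigma\neq\emptyset$, the complementary subsurface retracts onto $\partial P$. If $\Sigma$ is closed, that subsurface has positive genus, so it maps to $P$ by a map which is the identity on $\partial P$.
\end{itemize}
In both cases $\delta^{-1}(P)$ is path-connected and its fundamental group surjects onto $\pi_1(Y)$.

\begin{lemma}\label{l-center}
Let $Z$ be path-connected and let $\delta:Z\to Y$ be surjective on $\pi_1$. Under any two homotopies from $\delta$ to the same map, the two paths traced by a point $z\in Z$ are homotopic with fixed endpoints.
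\end{lemma}

\begin{proof}
The two homotopies glue to a map $Z\times S^1\to Y$. The image of the loop $z\times S^1$ commutes with $\delta_*\pi_1(Z,z)=\pi_1(Y,\delta(z))$. This group has trivial center.
\end{proof}

For $f\in\cD(\Sigma)$, choose an isotopy $f_t$ from the identity to $f$. For $z\in X$ let $c_z(t)=\delta(f_tz)$ and $\gamma(f,z)=[c_z]$. By Lemma~\ref{l-center} with $Z=X$, this class does not depend on the isotopy. Concatenating isotopies gives
\begin{equation}\label{e-coc}
\gamma(fg,z)=\gamma(g,z)\,\gamma(f,gz).
\end{equation}
Given a homogeneous quasi-morphism $\varphi$ on $\langle a,b\rangle$ with $\varphi([a,b])=0$, set
$$\Phi(f)=\int_X\varphi(\gamma(f,z))\,dz .$$
The next lemma takes care of both convergence and continuity.

\subsection{Positive genus: continuity}

\begin{lemma}\label{l-bound}
The function $\varphi(\gamma(f,z))$ is bounded uniformly over all $z\in X$ and all $f$ in some $C^0$-neighborhood of the identity.
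\end{lemma}

\begin{proof}
Take $f$ so small that $\delta(fz)$ is at distance less than $1/8$ from $\delta(z)$ for every $z$. On $Z=\delta^{-1}(P)$, the shortest segments from $\delta(z)$ to $\delta(fz)$ avoid $0$. They form a homotopy in $Y$ from $\delta$ to $\delta\circ f$. By Lemma~\ref{l-center}, for $z\in Z$ the path $c_z$ is homotopic to such a segment. This leaves finitely many possibilities for $\gamma(f,z)$.

Points $z\notin Z$ occur only for the torus, where $z=(x,y)$ with $|x-y|<1/8$. Move $x$ straight away from $y$ to get a path $p$ from $z$ to a point $z'\in\partial Z$. The square $(s,t)\mapsto\delta(f_tp(s))$ gives a homotopy
$$c_z\simeq(\delta\circ p)*c_{z'}*(\delta\circ f\circ p)^{-1}.$$
Replace $c_{z'}$ by its short segment. The right-hand side then lies in the punctured disc $\{0<|x|<1/4\}$. Close it up inside this punctured disc by at most two straight segments. The resulting loop is conjugate to a power of $[a,b]$, so $\varphi$ vanishes on it. The added segments change $\varphi$ by a bounded amount.
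\end{proof}

Every $f\in\cD(\Sigma)$ is a product of elements of this neighborhood. By \eqref{e-coc}, the Borel function $\varphi(\gamma(f,\cdot))$ is therefore bounded for each $f$, and $\Phi$ is well defined. Integrating \eqref{e-coc} shows that $\Phi$ is a quasi-morphism of defect at most $C(\varphi)$. By Lemma~\ref{l-bound}, $\Phi$ and its homogenization $\bar\Phi$ are bounded near the identity. The map $\varphi\mapsto\bar\Phi$ is linear.

\subsection{Positive genus: linear independence}

Let $\chi$ be the indicator function of $(\frac14,\frac34)\subset\R/\Z$. Let $\tau:\R/\Z\to[0,1]$ be smooth and compactly supported in this interval. The shears
$$f_a(x_1,x_2)=(x_1+\tau(x_2),\,x_2),\qquad f_b(x_1,x_2)=(x_1,\,x_2+\tau(x_1))$$
are supported in $P$. Replacing $\tau$ by $t\tau$ shows that they define elements of $\cD(\Sigma)$. For a positive word $w$ in $a$ and $b$, let $f_w$ be the map obtained by applying these shears in the order of the letters.

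Now let the set $\{\tau=1\}$ exhaust $(\frac14,\frac34)$. For each $z\in X$, both shears eventually fix $z$, and then $\gamma(f_a,z)=a^\alpha$ and $\gamma(f_b,z)=b^\beta$. For the torus,
$$(\alpha,\beta)=\big(\chi(x_2)-\chi(y_2),\ \chi(x_1)-\chi(y_1)\big).$$
For the other surfaces, $(\alpha,\beta)=(\chi(x_2),\chi(x_1))$ on $P$ and $(0,0)$ elsewhere. In both cases $\{\alpha=\beta=1\}$ has measure $m>0$.

For every $\tau$ and $z$, each shear traces a segment of length at most $1$. So $\gamma(f_w,z)$ stays in a finite set depending only on $w$. Dominated convergence gives
\begin{equation}\label{e-lim}
\Phi(f_w)\longrightarrow\int_X\varphi\big(w(a^\alpha,b^\beta)\big)\,dz .
\end{equation}

For $k\ge2$ put $u_k=ba^kba$ and $w_k=a^kbab^2$. Let $\varphi_k$ be Brooks' homogeneous counting quasi-morphism of $u_k$ \cite{Br}. Its value on a cyclically reduced word $v$ is the number of occurrences of $u_k$, minus that of $u_k^{-1}$, per period of $\cdots vvv\cdots$. Clearly $\varphi_k([a,b])=0$. For $\alpha,\beta\in\{-1,0,1\}$ and $l\geq2$ we have
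$$\varphi_k\big(w_l(a^\alpha,b^\beta)\big)=
\begin{cases}1&\text{if $k=l$ and $\alpha=\beta=1$,}\\0&\text{otherwise.}\end{cases}$$
Indeed, an occurrence of $u_k^{\pm1}$ requires $\alpha=\beta=\pm1$ and $k=l$. The word $u_k$ occurs once per period. The word $u_k^{-1}=a^{-1}b^{-1}a^{-k}b^{-1}$ does not occur, because the block $a^{-k}$ is always preceded by $b^{-2}$.

Suppose that a finite combination $\varphi=\sum c_k\varphi_k$ gives $\bar\Phi=0$. Then $|\Phi|\le C(\varphi)$. Applying \eqref{e-lim} to $w=w_l^N$ yields $Nm|c_l|\le C(\varphi)$ for all $N$, so $c_l=0$. Thus the $\varphi_k$ give independent quasi-morphisms on $\cD(\Sigma)$. Proposition~\ref{p-ext} completes the proof of Theorem~\ref{t-surf}.\qed

\section{Discussion}

The sphere was left open in \cite{EPP} and settled in \cite{CHMSS} using link spectral invariants. Another construction is due to Jia and Webb \cite{JW}. They obtain continuity from Theorem~\ref{t-crit}, so the argument below also shortens that route.

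Theorem~\ref{t-frag} says nothing about the $C^0$-size of $g_1$ and $g_2$. This is irrelevant for quasi-morphisms, but it means that we do not recover the quantitative estimates of \cite{Sey,Ser}.

\section{Proof of the fragmentation theorem}\label{s-frag}

\subsection{Preliminaries}

We use three classical facts. None of them involves a $C^0$-estimate.
\begin{itemize}
\item[(A)] (Schoenflies.) If $K\subset S^2$ is compact and connected, any smooth embedding of a neighborhood of $K$ into $S^2$ agrees near $K$ with a diffeomorphism of $S^2$. To see this, restrict it to a compact connected subsurface containing $K$ in its interior. The complements of this subsurface and of its image both consist of one disc for each boundary circle. Extend over these discs.
\item[(B)] (Moser \cite{Mo}.) If two area forms on an open disc differ by a compactly supported form of integral zero, a compactly supported diffeomorphism takes one to the other.
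\item[(C)] (Smale \cite{Sm}, with Moser's method.) A compactly supported area-preserving diffeomorphism of an open disc $U$ belongs to $\ham(U)$.
\end{itemize}

For closed surfaces we also need the following version of the extension lemma of \cite{EPP}. It is proved in Section~\ref{ss-ext}.

\begin{lemma}\label{l-ext}
Let $D$ be a closed disc inside an open disc $D'\subset\Sigma$, and let $\epsilon>0$. For every sufficiently $C^0$-small $f\in\ham(\Sigma)$ there is $g\in\ham(D')$ with $g=f$ near $D$ and $\|g\|<\epsilon$.
\end{lemma}

\subsection{Construction of the three factors}

\noindent{\bf The factor $g_0$.}
If $\partial\Sigma\ne\emptyset$, put $\Sigma_0=\Sigma$, $\mathcal F_0=\emptyset$ and $g_0=\mathrm{id}$. If $\Sigma$ is closed, fix $D\subset D'$ with $\area(D')<\lambda$. Put $\Sigma_0=\Sigma\setminus\mathrm{Int}\,D$ and $\mathcal F_0=\{D'\}$, and take $g_0$ from Lemma~\ref{l-ext}. In either case $h=g_0^{-1}f\in\ham(\Sigma)$ is supported in the interior of $\Sigma_0$. It is as $C^0$-small as we wish, provided $f$ is small enough.

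\medskip\noindent{\bf The arcs.}
View $\Sigma_0$ as a disc with bands attached, and cut across each band. The result is a polygon with a side on $\partial\Sigma_0$. Picture it as a half-disc with that side as diameter, and cut further along closely spaced concentric semicircles. We obtain finitely many disjoint proper arcs which divide the interior of $\Sigma_0$ into open discs of area below $\lambda$. These discs form $\mathcal F_2$.

Thicken the arcs to disjoint rectangles of area below $\lambda$, whose interiors form $\mathcal F_1$. Each rectangle is $S\cong[0,1]\times[-1,1]$, with its arc $\ell=[0,1]\times0$ in the middle and with $\{0,1\}\times[-1,1]\subset\partial\Sigma_0$. These choices do not depend on $f$. We may thus assume that $h(\ell)\subset[0,1]\times(-1,1)$ for every arc.

\medskip\noindent{\bf The factor $g_1$.}
Fix $S$ and $\ell$, and regard $S$ as a subset of $S^2$. Apply (A) to $K=\ell\cup(S^2\setminus\mathrm{Int}\,S)$ and to the map which is $h$ near $\ell$ and the identity near $S^2\setminus\mathrm{Int}\,S$. This gives a diffeomorphism $F$ supported in $\mathrm{Int}\,S$ with $F=h$ near $\ell$.

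We claim that $F$ preserves the areas of the two halves $S^\pm$ into which $\ell$ divides $S$. The chain $F(S^+)-S^+$ has boundary $\pm(h(\ell)-\ell)$. A Hamiltonian isotopy from the identity to $h$ sweeps out a chain of zero area with the same boundary. Here we apply the isotopy to $\ell$ if $\partial\Sigma\ne\emptyset$, and to the loop obtained by closing $\ell$ through $D$ otherwise. The two chains differ by an integral cycle. So $\area\,F(S^+)-\area\,S^+$ is an integer multiple of $\area\,\Sigma$. It is smaller than $\area\,\Sigma$ in absolute value, hence zero. The claim for $S^-$ follows.

Thus $F^*\omega-\omega$ is compactly supported in the interiors of $S^+$ and $S^-$, with integral zero on each. By (B), we can correct $F$ in these two open discs to make it area-preserving. By (C), the corrected map lies in $\ham(\mathrm{Int}\,S)$, and it still equals $h$ near $\ell$. Let $g_1$ be the product of these maps over all the rectangles.

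\medskip\noindent{\bf The factor $g_2$.}
The map $g_2=g_1^{-1}h$ is the identity near the arcs and near $\partial\Sigma_0$. It therefore restricts to a compactly supported area-preserving diffeomorphism of each disc of $\mathcal F_2$. By (C), this proves Theorem~\ref{t-frag}.\qed

\subsection{Proof of the extension lemma}\label{ss-ext}

Choose coordinates $(r,\theta)$, $\theta\in\R/\Z$, on a collar around $\partial D$ in $D'$, in which $D$ is given by $r\le0$ and $\omega=dr\wedge d\theta$. Let $\eta$ be the reciprocal of a large integer. Assume $f$ is so small that it changes $r$ and $\theta$ by less than $\eta^2$ on $\{|r|\le4\eta\}$, and that $f(D)\subset D\cup\{r<\eta^2\}$.

We will modify $f$ in the thin annulus $A=\{0\le r\le3\eta\}$. Since $A$ is thin, only the coordinate $\theta$ has to be controlled.

\medskip\noindent{\bf A smooth extension.}
Consider the radial segments $W_j=[0,2\eta]\times\{j\eta\}$. Define an arc $W_j'$ as follows. Follow $f(W_j)$ until it first meets the circle $r=\eta$. Then continue with $r$ increasing, within $|\theta-j\eta|<\eta^2$, so as to finish along $W_j$. Round off the corner. The arcs $W_j'$ are embedded and pairwise disjoint, and they meet $f(D)$ only at their initial points.

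Regard $D\cup A$ as a disc in $S^2$. Let $K$ be the union of $D$, the segments $W_j$, and the complement $E$ of $D\cup\{r<2\eta\}$. There is an embedding of a neighborhood of $K$ which is $f$ near $D$, is the identity near $E$, and takes a tubular neighborhood of $W_j$ to one of $W_j'$, with $W_j$ going to $W_j'$. By (A), we get a diffeomorphism $F$ of $\Sigma$, supported in $D\cup\{r<2\eta\}$, with $F=f$ near $D$ and $F(W_j)=W_j'$.

The boundary of the cell $[0,2\eta]\times[j\eta,(j+1)\eta]$ is mapped by $F$ into the box
$$[-\eta^2,2\eta]\times[j\eta-\eta^2,(j+1)\eta+\eta^2].$$
The complement of this box is connected, and it contains the points with $r>2\eta$, which the image of the cell misses. So the whole cell is mapped into the box. In particular, on $A$ the map $F$ changes $\theta$ by at most $2\eta$.

\medskip\noindent{\bf Correcting the area.}
On $A$ write $F^*\omega-\omega=u\,dr\wedge d\theta$. The function $u$ vanishes near $r=0$ and for $r\ge2\eta$, and its integral is zero. Put
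$$U(r,\theta)=\int_0^ru(s,\theta)\,ds,\qquad V(\theta)=\int_0^\theta U(2\eta,t)\,dt .$$
Then $V$ is periodic, and $V(\theta)=\area\,F(Q)-\area\,Q$ for the sector $Q=[0,2\eta]\times[0,\theta]$. By the inclusions just proved, $F$ increases the area of any sector $[0,2\eta]\times J$, with $J$ an arc, by at most $\eta^2+2\eta\cdot4\eta$. Applying this to $Q$ and to the complementary sector gives $|V|\le9\eta^2$.

Choose $\kappa(r)$ equal to $0$ for $r\le2\eta$ and to $1$ near $3\eta$, with $|\kappa'|\le2/\eta$. The form
$$\sigma=U\,d\theta-d(\kappa V)$$
is supported in the interior of $A$ and satisfies $d\sigma=F^*\omega-\omega$. Following Moser, put $\omega_t=\omega+t\,d\sigma$ and define $\xi_t$ by $i_{\xi_t}\omega_t=-\sigma$. The time-one map $\psi$ of $\xi_t$ satisfies $\psi^*F^*\omega=\omega$.

The $dr$-coefficient of $\sigma$ is $-\kappa'V$. It is non-zero only where $r>2\eta$, and there $\omega_t=\omega$. Hence
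$$|d\theta(\xi_t)|=|\kappa'V|\le18\eta .$$
So $\psi$ preserves $A$ and changes $\theta$ by at most $18\eta$.

The map $g=F\psi$ is area-preserving, is supported in $D\cup A$, and equals $f$ near $D$. On $A$ it changes $r$ by at most $4\eta$ and $\theta$ by at most $20\eta$. Taking first $\eta$ and then $\|f\|$ small enough gives $\|g\|<\epsilon$. Finally, $g\in\ham(D')$ by (C).\qed

\end{document}
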